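\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\smooth}{\mathscr{C}^\infty}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title[Automorphisms of closed Engel manifolds]{The automorphism group of \\ a closed Engel manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study closed Engel manifolds whose characteristic flow is gradient-like.
We prove that, after an arbitrarily small perturbation, the automorphism group is either trivial or infinite cyclic, and that the turning of the plane field along the characteristics decides which case occurs.
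We deduce that there are closed Engel manifolds with trivial automorphism group, which answers the closed case of a question of Montgomery, and that triviality is not a generic property, which answers a question of Mitsumatsu.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a smooth manifold of dimension $4$.
An Engel structure on $M$ is a plane field $\D$ such that $\E=[\D,\D]$ has rank $3$ and $[\E,\E]=TM$.
There is a unique line field $\W\subseteq\E$ with $[\W,\E]\subseteq\E$, and it lies in $\D$.
Its leaves are the characteristics of $\D$.
We denote by $\Aut(M,\D)$ the group of all diffeomorphisms of $M$ preserving $\D$.

Engel structures have no local invariants, and their local symmetries form an infinite dimensional pseudogroup.
Unlike contact transformations, these symmetries cannot be cut off.
Montgomery \cite{mo} found Engel manifolds with very small automorphism groups, and asked whether this group can be trivial.
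Yamazaki \cite{ya} gave an example on a non compact manifold.
The following two questions are recorded as open by del Pino in the problem list \cite{ny}. The second one is due to Mitsumatsu.
\begin{enumerate}
\item Does some closed Engel manifold have a trivial automorphism group?
\item Does a generic Engel manifold have a trivial automorphism group?
\end{enumerate}

The parallel problem in dynamics concerns the centralizer of a diffeomorphism.
Kopell \cite{ko} and Palis-Yoccoz \cite{py} obtained trivial centralizers by comparing the symmetries of a sink with those of a source.
For Engel structures, a further source of symmetry has to be taken into account, since an automorphism may move every point along its own characteristic.

Here we show that the answer to (1) is yes, and that the answer to (2) is no.
Both answers come from one dichotomy, which we now state.
All objects are smooth, and spaces of plane fields carry the $\smooth$ topology.
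We always assume that $\W$ is oriented, but automorphisms are not required to preserve any orientation.

\subsection{The turning map}

The flow along $\W$ preserves $\E$. It does not preserve $\D$: relative to this flow, the line $\D/\W$ turns monotonically in the plane $\E/\W$.
We call $\D$ \emph{complete} if, starting from any point and in both time directions, this line makes a full turn of the projective line.
In that case, let $T(x)$ be the point of the characteristic through $x$ at which the first forward turn is completed.

\begin{thm}
\label{thm-turning}
Let $M$ be closed. The complete Engel structures on $M$ form an open set.
For such a structure $\D$, we have
\begin{equation}
T\in\Aut(M,\D)\;.
\end{equation}
\end{thm}

This is an elementary consequence of Montgomery's development map \cite{mo}.

\subsection{A dichotomy for gradient-like Engel structures}

We call $\D$ \emph{gradient-like} if the chain recurrent set of its characteristic flow is a finite union of hyperbolic closed orbits.
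This is an open condition. It holds when the flow is Morse-Smale.

\begin{thm}
\label{thm-dichotomy}
Let $M$ be closed and connected.
Every gradient-like Engel structure on $M$ is a limit of gradient-like Engel structures $\D'$ such that
\begin{equation}
\Aut(M,\D')=
\begin{cases}
\big\{T^k\;:\;k\in\Z\big\}\simeq\Z & \text{if $\D'$ is complete}\;,\\
\{\id\} & \text{otherwise}\;.
\end{cases}
\end{equation}
\end{thm}

The proof has two parts.
The first one adapts the method of \cite{ko,py}.
Near an attracting or repelling closed characteristic, an automorphism acts on the space of characteristics through a finite dimensional group.
We perturb the passage from a repeller to an attractor so that no non trivial elements of the two groups are compatible.
The second part is specific to Engel structures.
On each basin, an automorphism now moves points along the characteristics by a whole number of turns.
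We show that the time needed for this move is bounded, and deduce that the number of turns is the same on all the basins.

\subsection{Closed Engel manifolds with prescribed automorphism group}

Both cases of Theorem \ref{thm-dichotomy} occur.

\begin{thm}
\label{thm-examples}
Let $N$ be a closed connected orientable $3$-manifold.
There are non empty open sets $\mathscr{U}_0$ and $\mathscr{U}_1$ of Engel structures on $S^1\times N$ with the following properties.
\begin{enumerate}
\item The structures with trivial automorphism group are dense in $\mathscr{U}_0$.
\item Every structure in $\mathscr{U}_1$ has an automorphism of infinite order. The structures with automorphism group $\Z$ are dense in $\mathscr{U}_1$.
\end{enumerate}
\end{thm}

The set $\mathscr{U}_0$ settles the first question, already on $S^1\times S^3$.
The set $\mathscr{U}_1$ settles the second one, since it meets every dense set of Engel structures.
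Passing to coverings, we also obtain the following result.

\begin{thm}
\label{thm-finite}
Every finite group is isomorphic to the automorphism group of a closed connected Engel manifold.
\end{thm}

We do not determine the generic automorphism group outside the gradient-like class.

The text has four further sections.

In \textsection\ref{sec-pre}, we gather the facts on Engel structures and on flows that will be needed.

In \textsection\ref{sec-turning}, we study the turning maps and prove Theorem \ref{thm-turning}.

In \textsection\ref{sec-dichotomy}, we prove Theorem \ref{thm-dichotomy}, in a form that also applies to finite coverings.

In \textsection\ref{sec-examples}, we construct gradient-like Engel structures and prove Theorems \ref{thm-examples} and \ref{thm-finite}.

\section{Preliminaries}
\label{sec-pre}

In \textsection\ref{subsec-contact}, we describe Engel structures in terms of contact vector fields.

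In \textsection\ref{subsec-gradient}, we list some properties of gradient-like flows.

In \textsection\ref{subsec-basin}, we describe the symmetries of a basin.

Throughout, $M$ is closed and connected, $w$ is a positive vector field spanning $\W$, and $\varphi_t$ is its flow.

\subsection{Contact vector fields and Engel structures}
\label{subsec-contact}

Let $(N,\xi)$ be a contact $3$-manifold with contact form $\alpha$.
For a function $H$ on $N$, we denote by $V_H$ the unique contact vector field with $\alpha(V_H)=H$.
It depends linearly on the $1$-jet of $H$ (cf. \cite[\textsection 2.3]{ge}).

Let $t$ be the coordinate on an interval or on $S^1=\R/\Z$.
Let $V_t$ be a family of contact vector fields, and let $L_t$ be a family of nowhere vanishing sections of $\xi$.
On the product with $N$, set
\begin{equation}
\label{eq-model}
w=\partial_t+V_t\;,\hspace{5mm}\D=\big\langle w,L_t\big\rangle\;.
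\end{equation}
Structures of this form are classical, see \cite{mo,vo}.

\begin{lemma}
\label{lem-model}
Assume that $\partial_tL_t+[V_t,L_t]$ is nowhere a multiple of $L_t$.
Then $\D$ is an Engel structure, with $\E=\R w\oplus\xi$ and $\W=\R w$.
\end{lemma}
\begin{proof}
The vector field $[w,L_t]=\partial_tL_t+[V_t,L_t]$ is a section of $\xi$. Hence $[\D,\D]=\R w\oplus\xi$.
Since $\xi$ is a contact structure, $[\E,\E]$ is the whole tangent bundle.
Since $V_t$ preserves $\xi$, we have $[w,\E]\subseteq\E$.
\end{proof}

Conversely, let $\D$ be an Engel structure on $M$.
Let $U$ be a small open $3$-ball transverse to $\W$, and let $U\times[0,c]$ be a flow box of $w$.
Then $\xi=\E\cap TU$ is a contact structure, and on the box $\D$ has the form \eqref{eq-model} with $V_t=0$.

Fix a contact form on $U$ and an open ball $U_0\Subset U$.
Let $\mathscr{H}$ be the Fr\'echet space of smooth functions on the box which are supported in $\overline{U}_0\times[c/4,3c/4]$.
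For $H\in\mathscr{H}$, set
\begin{equation}
\label{eq-DH}
\D_H=\big\langle \partial_t+V_{H_t},L_t\big\rangle
\end{equation}
on the box, and $\D_H=\D$ elsewhere.
By Lemma \ref{lem-model}, $\D_H$ is an Engel structure for $H$ small. It tends to $\D$ as $H\rightarrow0$.
The characteristic which enters the box at $(x,0)$ leaves it at $(\kappa_H(x),c)$, where $\kappa_H$ is the time $c$ map of the contact isotopy generated by $H$.

\subsection{Gradient-like flows}
\label{subsec-gradient}

Let $\D$ be gradient-like.
For an attracting (resp. repelling) closed characteristic $\gamma$, let $B_\gamma$ be its basin for positive (resp. negative) time. It is an open set.

\begin{lemma}
\label{lem-gradient}
The following properties hold.
\begin{enumerate}
\item Every characteristic converges to a closed characteristic in each time direction.
The union of the attracting basins is dense, and so is the union of the repelling basins.
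\item Let $\mathcal{N}$ be a neighborhood of a closed characteristic $\sigma$.
There is a neighborhood $\mathcal{N}'$ of $\sigma$ such that every orbit segment with both ends in $\mathcal{N}'$ is contained in $\mathcal{N}$.
\item Every Engel structure close to $\D$ is gradient-like. Its closed characteristics are the continuations of those of $\D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Limit sets are connected and chain recurrent.
The stable manifold of a non attracting hyperbolic orbit has positive codimension, hence measure zero.
The same holds in negative time. This gives (1).

For (2), we may assume that $\mathcal{N}$ is compact and meets no other closed characteristic.
If (2) fails, there are segments which meet $\partial\mathcal{N}$ and whose ends tend to $\sigma$.
A limit of their intersection points with $\partial\mathcal{N}$ is chain recurrent, which is impossible.

The chain recurrent set is upper semicontinuous with respect to the flow.
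Moreover, for a $\mathscr{C}^1$-close flow, the only orbit that stays in a fixed small neighborhood of a hyperbolic closed orbit is its continuation.
This gives (3).
\end{proof}

The flow $\varphi_t$ acts on the line bundle $TM/\E$.
For a closed characteristic $\sigma$, let $m(\sigma)>0$ be the absolute value of the scalar by which one period acts on $TM/\E$.
This scalar is an eigenvalue of the linearized return map. By hyperbolicity,
\begin{equation}
\label{eq-multiplier}
m(\sigma)\neq1\;.
\end{equation}

\subsection{The symmetries of a basin}
\label{subsec-basin}

We will use the normal form of a smooth contraction and of its centralizer, due to Sternberg \cite{st} and Guysinsky-Katok \cite{gk}. See also \cite{ko}.

\begin{thm}
\label{thm-normal-form}
Let $\psi$ be a germ of smooth diffeomorphism of $(\R^n,0)$ whose eigenvalues at $0$ have modulus less than $1$.
There are a smooth chart centered at $0$ and an integer $d$ with the following properties.
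In this chart, $\psi$ is the germ of a polynomial automorphism $P$ of $\R^n$.
Every germ of smooth diffeomorphism of $(\R^n,0)$ commuting with $P$ is polynomial of degree at most $d$.
\end{thm}

Let $\gamma$ be an attracting closed characteristic. We apply Theorem \ref{thm-normal-form} to its return map.
Let $\Omega_\gamma\subseteq\R^3$ be the basin of $0$ for $P$.
As a foliated manifold, $B_\gamma$ is the suspension of $P|_{\Omega_\gamma}$.
In particular, $\pi_1(B_\gamma)\simeq\Z$ is generated by $\gamma$.
The lifted flow makes the universal covering of $B_\gamma$ a principal $\R$-bundle
\begin{equation}
\pi:\widehat{B}_\gamma\rightarrow\Omega_\gamma\;,
\end{equation}
and a generator of the deck group covers $P$.
The space of characteristics in $B_\gamma\setminus\gamma$ is the $3$-manifold
\begin{equation}
O_\gamma=\big(\Omega_\gamma\setminus\{0\}\big)\big/\langle P\rangle\;.
\end{equation}

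Let $\mathscr{P}_\gamma$ be the finite dimensional vector space of polynomial maps $\R^3\rightarrow\R^3$ of degree at most $d$. Set
\begin{equation}
G_\gamma=\Big\{g\in\mathscr{P}_\gamma\;:\;g(0)=0\;,\;\det dg(0)\neq0\;,\;gP=Pg\Big\}\;.
\end{equation}
This is the centralizer of the germ of $P$. It is locally closed in $\mathscr{P}_\gamma$, hence locally compact and second countable.
Since $g=P^{-j}gP^j$, every $g\in G_\gamma$ is a diffeomorphism of $\Omega_\gamma$.
We denote by $\overline{g}$ the induced diffeomorphism of $O_\gamma$.
If $\overline{g}$ is the identity on a non empty open set, then $g$ agrees with a power of $P$ on a non empty open set.
Since these maps are polynomial, $g$ is that power of $P$. Therefore
\begin{equation}
\label{eq-continuation}
\overline{g}=\id \text{ on a non empty open set}\hspace{3mm}\Longrightarrow\hspace{3mm} g\in\langle P\rangle\;.
\end{equation}

The objects $O_\gamma$ and $G_\gamma$ only depend on the germ of the foliation along $\gamma$.
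For a repelling closed characteristic, we define them by reversing time.

\begin{lemma}
\label{lem-basin}
Let $F$ be a diffeomorphism of $B_\gamma$ preserving the oriented foliation $\W$.
Then $F$ acts on $O_\gamma$ by $\overline{g}$ for some $g\in G_\gamma$.
If $\overline{g}=\id$, there is a smooth function $\tau:B_\gamma\rightarrow\R$ such that
\begin{equation}
F(x)=\varphi_{\tau(x)}(x)\;.
\end{equation}
\end{lemma}
\begin{proof}
The map $F$ preserves $\gamma$ with its orientation, because $\gamma$ is the only closed leaf in $B_\gamma$.
So a lift $\widehat{F}$ commutes with the deck group.
It induces a diffeomorphism $g$ of $\Omega_\gamma$ which commutes with $P$ and fixes $0$.
By Theorem \ref{thm-normal-form}, the germ of $g$ is that of an element of $G_\gamma$.
The two maps agree on $\Omega_\gamma$, since both commute with $P$.

If $\overline{g}=\id$, then by \eqref{eq-continuation} we can choose the lift so that $\pi\circ\widehat{F}=\pi$.
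Then $\widehat{F}$ is a translation in the fibers of $\pi$ by a smooth function.
This function is invariant under the deck group.
\end{proof}

\section{The turning maps}
\label{sec-turning}

The goal of this section is to prove Theorem \ref{thm-turning}. We do not assume here that $\D$ is gradient-like.

In \textsection\ref{subsec-development}, we recall the development of a characteristic.

In \textsection\ref{subsec-turning}, we use it to define partial automorphisms of $(M,\D)$.

\subsection{The development of a characteristic}
\label{subsec-development}

The flow $\varphi_t$ preserves $\W$ and $\E$, so it acts on $\E/\W$.
Following \cite{mo}, for $x\in M$ we set
\begin{equation}
\ell_x(t)=(d\varphi_t)^{-1}\big(\D/\W\big)_{\varphi_t(x)}\in\mathbb{P}\big((\E/\W)_x\big)\;.
\end{equation}
If $L$ is a local section of $\D$ transverse to $\W$, then $[w,L]\notin\D$.
Hence $\ell_x$ is an immersion of $\R$ in a circle. Also,
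\begin{equation}
\label{eq-cocycle}
\ell_{\varphi_s(x)}(t)=d\varphi_s\,\ell_x(s+t)\;.
\end{equation}

\begin{defn}
Let $k\in\Z$. Let $M_k$ be the set of points $x\in M$ for which there is a time $t$, with the same sign as $k$, such that $\ell_x$ makes exactly $|k|$ full turns between $0$ and $t$.
This time is unique, and we denote it by $\tau_k(x)$. For $x\in M_k$, set
\begin{equation}
T_k(x)=\varphi_{\tau_k(x)}(x)\;.
\end{equation}
\end{defn}

Thus $M_0=M$ and $T_0=\id$. The structure $\D$ is complete if and only if $M_1=M_{-1}=M$. In that case, $T=T_1$ and $T_k=T^k$.

\subsection{The maps $T_k$ preserve $\D$}
\label{subsec-turning}

\begin{prop}
\label{prop-Tk}
The set $M_k$ is open, and $\tau_k$ is smooth.
The map $T_k$ is a diffeomorphism from $M_k$ to $M_{-k}$ which preserves $\D$.
Moreover, the set
\begin{equation}
\label{eq-graph}
\Big\{\big(x,\tau_k(x)\big)\;:\;x\in M_k\Big\}
\end{equation}
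is open and closed in $\big\{(x,t)\in M\times\R\;:\;\ell_x(t)=\ell_x(0)\big\}$.
\end{prop}
\begin{proof}
Since $\ell_x$ is an immersion, the implicit function theorem applies to the equation $\ell_x(t)=\ell_x(0)$.
On its set of solutions, the signed number of turns is locally constant.
This proves the assertions on $M_k$, on $\tau_k$ and on \eqref{eq-graph}.

By \eqref{eq-cocycle}, $T_k$ and $T_{-k}$ are inverse to each other. We have
\begin{equation}
\label{eq-dT}
dT_k=d\varphi_{\tau_k}+w\otimes d\tau_k\;.
\end{equation}
So $dT_k$ preserves $\W$ and agrees with $d\varphi_{\tau_k}$ on $TM/\W$.
The identity $\ell_x(\tau_k(x))=\ell_x(0)$ then says that $dT_k$ preserves $\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-turning}]
If $\D$ is complete, then $T\in\Aut(M,\D)$ by Proposition \ref{prop-Tk}.
Since $M$ is compact, there is $t_0$ such that every $\ell_x$ makes more than two turns on $[0,t_0]$ and on $[-t_0,0]$.
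For an Engel structure close to $\D$, the developments are uniformly close to those of $\D$ on $[-t_0,t_0]$.
So this structure is complete.
\end{proof}

\section{The automorphisms of a gradient-like Engel structure}
\label{sec-dichotomy}

The goal of this section is to prove Theorem \ref{thm-dichotomy}.

In \textsection\ref{subsec-statement}, we state a more general result, and we separate the multipliers.

In \textsection\ref{subsec-transition}, we perturb the transitions from repellers to attractors.

In \textsection\ref{subsec-on-basins}, we determine an automorphism on each attracting basin.

In \textsection\ref{subsec-conclusion}, we glue the basins together.

\subsection{A statement for finite coverings}
\label{subsec-statement}

Let $\D$ be gradient-like.
We say that a finite connected covering $p:M'\rightarrow M$ is \emph{split} if it is trivial over each closed characteristic.
By Lemma \ref{lem-gradient} (3), this notion does not change under small perturbations of $\D$.

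\begin{thm}
\label{thm-covering}
Every neighborhood of $\D$ contains a gradient-like Engel structure $\D'$ with the following property.
Let $p:M'\rightarrow M$ be a split covering, and let $F\in\Aut(M',p^*\D')$.
If $\D'$ is complete, then $p\circ F=T^k\circ p$ for some $k\in\Z$.
If $\D'$ is not complete, then $p\circ F=p$.
\end{thm}

Taking $p=\id$, we get Theorem \ref{thm-dichotomy}.
Indeed, $T$ has infinite order, because $T^k$ moves every point of a non closed characteristic when $k\neq0$.

We start the proof with a first perturbation.
For each closed characteristic $\sigma$, take a small flow box which meets the union of the closed characteristics only in a segment $\{0\}\times[0,c]$ of $\sigma$.
Take Darboux coordinates with $\alpha=dz+x\,dy-y\,dx$.
Let $\beta$ be supported in $[c/4,3c/4]$, with integral $1$.
We use \eqref{eq-DH} with a function $H$ equal to $\varepsilon\beta(t)z$ near this segment. Since
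\begin{equation}
V_z=\tfrac12x\,\partial_x+\tfrac12y\,\partial_y+z\,\partial_z\;,
\end{equation}
the curve $\sigma$ remains a characteristic, and $m(\sigma)$ is multiplied by $e^\varepsilon$.
By Lemma \ref{lem-gradient} (3), we may therefore assume from now on that
\begin{equation}
\label{eq-distinct}
\text{the numbers }\big|\log m(\sigma)\big|\text{ are pairwise distinct}\;.
\end{equation}

\subsection{The transition from a repeller to an attractor}
\label{subsec-transition}

Let $\gamma$ be an attracting closed characteristic.
By Lemma \ref{lem-gradient} (1), there is a repelling closed characteristic $\delta$ such that $B_\gamma\cap B_\delta\neq\emptyset$.
The characteristics in $B_\gamma\cap B_\delta$ form open sets $Q_\delta\subseteq O_\delta$ and $Q_\gamma\subseteq O_\gamma$.
Let
\begin{equation}
\Psi:Q_\delta\rightarrow Q_\gamma
\end{equation}
be the tautological diffeomorphism.

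Choose a flow box $U\times[0,c]\Subset B_\gamma\cap B_\delta$ such that $U$ embeds in $Q_\delta$.
We regard $U$ as a subset of $Q_\delta$. For $H\in\mathscr{H}$, we extend $\kappa_H$ to $Q_\delta$ by the identity.
Replacing $\D$ by $\D_H$ does not change the foliation near the closed characteristics.
It does not change $Q_\delta$ or $Q_\gamma$ either, and it replaces $\Psi$ by
\begin{equation}
\Psi_H=\Psi\circ\kappa_H\;.
\end{equation}

\begin{defn}
We call $H\in\mathscr{H}$ \emph{admissible} if, for $a\in G_\delta$ and $b\in G_\gamma$, the conditions
\begin{equation}
\label{eq-compatible}
\overline{a}(U)\subseteq Q_\delta\;,\hspace{5mm}
\overline{b}\circ\Psi_H=\Psi_H\circ\overline{a}\hspace{3mm}\text{on }U
\end{equation}
imply that $\overline{a}=\id$.
\end{defn}

\begin{prop}
\label{prop-admissible}
The admissible functions form a residual subset of $\mathscr{H}$.
\end{prop}
\begin{proof}
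Consider triples $(C,K,K')$, where $C\Subset U_0$ is an open ball, and $K\subseteq G_\delta$, $K'\subseteq G_\gamma$ are compact sets such that
\begin{equation}
\label{eq-displace}
\overline{a}(C)\subseteq Q_\delta\setminus C\hspace{5mm}\text{for all }a\in K\;.
\end{equation}
Let $\mathscr{B}(C,K,K')$ be the set of $H\in\mathscr{H}$ for which there are $a\in K$ and $b\in K'$ with $\overline{b}\,\Psi_H=\Psi_H\,\overline{a}$ on $C$.

Suppose that \eqref{eq-compatible} holds with $\overline{a}\neq\id$.
By \eqref{eq-continuation}, $\overline{a}$ moves a point of $U_0$.
Then \eqref{eq-displace} holds for a small ball $C$ around this point and a small compact neighborhood $K$ of $a$.
We can take $C$, $K$ and $K'$ in fixed countable families.
So the non admissible functions are covered by countably many sets $\mathscr{B}(C,K,K')$.
These sets are closed, since $K$ and $K'$ are compact and $\kappa_H$ depends continuously on $H$.
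It remains to show that they have empty interior.

Fix $H_0\in\mathscr{H}$. Choose distinct points $x_1,\dots,x_r\in C$ with
\begin{equation}
\label{eq-count}
3r>\dim\mathscr{P}_\gamma+\dim\mathscr{P}_\delta\;.
\end{equation}
Choose functions $h_1,\dots,h_{3r}$ with compact support in $C$ such that the values of the fields $V_{h_j}$ at $(x_1,\dots,x_r)$ form a basis of $\bigoplus_iT_{x_i}U$.
For $s\in\R^{3r}$, let $\kappa^s$ be the time one map of $\sum_js_jV_{h_j}$. Then
\begin{equation}
\label{eq-evaluation}
s\mapsto\Big(\Psi_{H_0}\kappa^s(x_i)\Big)_{1\leqslant i\leqslant r}\in O_\gamma^r
\end{equation}
is a local diffeomorphism at $0$.

Compose the isotopy generated by $H_0$ with the one generated by $\beta(t)\sum_js_jh_j$.
We get a function $H_s\in\mathscr{H}$ such that $\kappa_{H_s}=\kappa_{H_0}\kappa^s$, and $H_s\rightarrow H_0$ as $s\rightarrow0$.
By \eqref{eq-displace}, $\kappa^s$ is the identity on $\overline{a}(C)$ for $a\in K$.
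Therefore, if $H_s\in\mathscr{B}(C,K,K')$, there are $a\in K$ and $b'\in G_\gamma$ such that
\begin{equation}
\label{eq-null}
\Psi_{H_0}\kappa^s(x_i)=\overline{b'}\,\Psi_{H_0}\,\overline{a}(x_i)\;,\hspace{5mm}1\leqslant i\leqslant r\;.
\end{equation}
The maps $a$ and $b'$ act by evaluation of polynomials.
So, locally in $(a,b')$, the right-hand side of \eqref{eq-null} extends to a smooth map from an open subset of $\mathscr{P}_\delta\times\mathscr{P}_\gamma$ to $O_\gamma^r$.
By \eqref{eq-count}, its values form a set of measure zero.
By \eqref{eq-evaluation}, there are arbitrarily small $s$ such that $H_s\notin\mathscr{B}(C,K,K')$.
\end{proof}

We choose one repeller, one box and one small admissible function for each attracting $\gamma$.
The boxes lie in different basins $B_\gamma$, so no characteristic meets two of them, and the perturbations do not interact.
Let $\D'$ be the resulting Engel structure.
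It is gradient-like, it satisfies \eqref{eq-distinct}, and it is as close to $\D$ as we wish.

In the rest of this section, $\varphi_t$, $B_\gamma$, $\E$, $M_k$ and $T_k$ refer to $\D'$.

\subsection{The restriction of an automorphism to a basin}
\label{subsec-on-basins}

Let $p:M'\rightarrow M$ be a split covering, and let $F\in\Aut(M',p^*\D')$. Set
\begin{equation}
f=p\circ F:M'\rightarrow M\;.
\end{equation}
We equip $M'$ with the lifted flow $\varphi'_t$.
Each closed characteristic $\sigma'$ of $M'$ maps bijectively to a closed characteristic $\sigma$ of $M$, and $m(\sigma')=m(\sigma)$.
If $\sigma$ is attracting or repelling, $p$ maps $B_{\sigma'}$ diffeomorphically to $B_\sigma$.

The map $F$ sends $\sigma'$ to a closed characteristic.
Its multiplier is $m(\sigma')$ if $F$ preserves the orientation of the characteristics, and $m(\sigma')^{-1}$ otherwise.
By \eqref{eq-multiplier} and \eqref{eq-distinct}, $F$ preserves this orientation, and
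\begin{equation}
\label{eq-same-orbit}
f(\sigma')=p(\sigma')\;.
\end{equation}

\begin{prop}
\label{prop-on-basin}
For each attracting closed characteristic $\gamma'$ of $M'$, there is $k\in\Z$ such that $p(B_{\gamma'})\subseteq M_k$ and
\begin{equation}
f=T_k\circ p\hspace{5mm}\text{on }B_{\gamma'}\;.
\end{equation}
\end{prop}
\begin{proof}
Set $\gamma=p(\gamma')$. Let $\delta$, $U$ and $H$ be the data chosen for $\gamma$.
The box lifts to a connected subset of $B_{\gamma'}$. This lift lies in $B_{\delta'}$ for a single lift $\delta'$ of $\delta$.
By \eqref{eq-same-orbit},
\begin{equation}
F_\gamma=f\circ\big(p|_{B_{\gamma'}}\big)^{-1}\;,\hspace{5mm}
F_\delta=f\circ\big(p|_{B_{\delta'}}\big)^{-1}
\end{equation}
are automorphisms of $B_\gamma$ and $B_\delta$.
By Lemma \ref{lem-basin}, they act on $O_\gamma$ and $O_\delta$ by $\overline{b}$ and $\overline{a}$, with $b\in G_\gamma$ and $a\in G_\delta$.

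The maps $F_\gamma$ and $F_\delta$ agree on the characteristics which meet the box, and send them into $B_\gamma\cap B_\delta$.
This is exactly \eqref{eq-compatible}.
Since $H$ is admissible, $\overline{a}=\id$.
Then $\overline{b}=\id$ on $\Psi_H(U)$, hence everywhere by \eqref{eq-continuation}.

By Lemma \ref{lem-basin}, $F_\gamma(x)=\varphi_{\tau(x)}(x)$ for a smooth function $\tau$.
As in \eqref{eq-dT}, $dF_\gamma$ agrees with $d\varphi_\tau$ on $TM/\W$.
Since $F_\gamma$ preserves $\D'$, we get
\begin{equation}
\ell_x\big(\tau(x)\big)=\ell_x(0)\;.
\end{equation}
The basin $B_\gamma$ is connected. By the last assertion of Proposition \ref{prop-Tk}, $\tau=\tau_k$ for a single $k$.
\end{proof}

\subsection{A bound on the travel time and the proof of Theorem \ref{thm-covering}}
\label{subsec-conclusion}

Let $\gamma'$ and $k$ be as in Proposition \ref{prop-on-basin}. On $B_{\gamma'}$, set $\tau=\tau_k\circ p$.

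\begin{lemma}
\label{lem-bounded}
The function $\tau$ is bounded on $B_{\gamma'}$.
\end{lemma}
\begin{proof}
Suppose that $x_n\in B_{\gamma'}$, $x_n\rightarrow x\in M'$ and $|\tau(x_n)|\rightarrow\infty$.
For $n$ large, $x_n\notin\gamma'$, because $\tau$ is bounded on $\gamma'$.
Let $\sigma'$ be the forward limit set of $x$, and set $\sigma=p(\sigma')$.

Choose a metric on $TM/\E$ for which the flow has a constant logarithmic rate of expansion along $\sigma$.
By \eqref{eq-multiplier}, this rate is non zero.
So there are a neighborhood $\mathcal{N}$ of $\sigma$ and $\lambda>0$ such that
\begin{equation}
\label{eq-rate}
\Big|\log\big\|d\varphi_t|_{(TM/\E)_y}\big\|\Big|\geqslant\lambda|t|
\end{equation}
whenever the orbit segment from $y$ to $\varphi_t(y)$ lies in $\mathcal{N}$.
Let $\mathcal{N}'$ be an open set given by Lemma \ref{lem-gradient} (2).

By \eqref{eq-same-orbit}, $p^{-1}(\mathcal{N}')\cap f^{-1}(\mathcal{N}')$ is an open neighborhood of $\sigma'$.
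Choose $s$ such that it contains $\varphi'_s(x)$. Then it contains $y_n=\varphi'_s(x_n)$ for $n$ large.
Since $f$ preserves the characteristic foliation, there is a continuous function $s'$ on $M'$ such that $f(\varphi'_s(y))=\varphi_{s'(y)}(f(y))$ for all $y$.
The characteristic through $p(x_n)$ is not closed. Hence
\begin{equation}
\tau(y_n)=\tau(x_n)+s'(x_n)-s\;,
\end{equation}
and $|\tau(y_n)|\rightarrow\infty$.

The orbit segment from $p(y_n)$ to $f(y_n)$ has both ends in $\mathcal{N}'$, so it lies in $\mathcal{N}$.
On $TM'/p^*\E$, the differential of $f$ at $y_n$ is $d\varphi_{\tau(y_n)}\circ dp$.
By \eqref{eq-rate}, the logarithm of its norm is unbounded.
This is impossible, since $f$ is a local diffeomorphism and $M'$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-covering}]
For $k\in\Z$, let $A_k\subseteq M'$ be the union of the closures of those attracting basins to which Proposition \ref{prop-on-basin} assigns the integer $k$.
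The sets $A_k$ are closed, only finitely many are non empty, and they cover $M'$ by Lemma \ref{lem-gradient} (1).

Let $x\in A_k$. By Lemma \ref{lem-bounded}, and since the set \eqref{eq-graph} is closed, we have $p(x)\in M_k$.
So $T_k\circ p$ is defined near $x$.
It agrees with $f$ on an open set whose closure contains $x$.
Hence $f$ and $T_k\circ p$ have the same $1$-jet at $x$.

Suppose that $x\in A_k\cap A_l$ with $k\neq l$, and set $y=p(x)$.
Then $T_k$ and $T_l$ have the same $1$-jet at $y$, while $t=\tau_k(y)-\tau_l(y)$ is non zero.
So the characteristic through $y$ is closed, $t$ is a multiple of its period, and by \eqref{eq-dT} the map $d\varphi_t$ is the identity of $TM/\E$ along it.
This contradicts \eqref{eq-multiplier}.

The sets $A_k$ are thus disjoint. Since $M'$ is connected, $M'=A_k$ for a single $k$. Therefore
\begin{equation}
M_k=M\;,\hspace{5mm}f=T_k\circ p\;.
\end{equation}
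Since $f$ is onto, so is $T_k$, and $M_{-k}=M$.
If $k\neq0$, it follows that $\D'$ is complete.
This proves both assertions of the theorem.
\end{proof}

\section{Gradient-like Engel structures on $S^1\times N$}
\label{sec-examples}

The goal of this section is to prove Theorems \ref{thm-examples} and \ref{thm-finite}.

In \textsection\ref{subsec-field}, we construct a suitable contact vector field on $N$.

In \textsection\ref{subsec-complete}, we associate with it a complete Engel structure.

In \textsection\ref{subsec-incomplete}, we associate with it a non complete one.

In \textsection\ref{subsec-proofs}, we conclude.

\subsection{A contact vector field with real eigenvalues}
\label{subsec-field}

Let $N$ be a closed connected oriented $3$-manifold.
By the theorem of Lutz and Martinet \cite[Chapter 4]{ge}, it carries a cooriented contact structure $\xi$ which is trivial as a vector bundle.

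We use the convexity theorem of Giroux \cite{gi02} (see also \cite{gi91,sa}): a closed cooriented contact $3$-manifold has a contact vector field $V$ and a Morse function $h_0$ such that $Vh_0\geqslant c|dh_0|^2$, with $c>0$.
This inequality implies that the zeros of $V$ are the critical points of $h_0$, that they are hyperbolic, and that they form the chain recurrent set.

At a zero $q$ of a contact vector field, the linearization preserves $\xi_q$. We denote its restriction to $\xi_q$ by $A_q$.

\begin{prop}
\label{prop-field}
There is a contact vector field $V$ on $(N,\xi)$ whose chain recurrent set is a finite set $Z$ of hyperbolic zeros, and such that $A_q$ has two distinct real eigenvalues for every $q\in Z$.
\end{prop}
\begin{proof}
We start with Giroux's vector field.
Near a zero $q$, take Darboux coordinates with $\alpha=dz+x\,dy-y\,dx$, and write $V=V_H$. Set
\begin{equation}
\Delta_s(x,y,z)=(sx,sy,s^2z)\;,\hspace{5mm}
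\rho=\big((x^2+y^2)^2+z^2\big)^{1/4}\;.
\end{equation}
The pull back of $V_H$ by $\Delta_s$ has Hamiltonian $s^{-2}H\circ\Delta_s$.
Since $V(0)=0$, the functions $H$, $\partial_xH$ and $\partial_yH$ vanish at $0$.
So, as $s\rightarrow0$, this Hamiltonian converges smoothly on compact sets to the sum $H_0$ of a multiple of $z$ and of a quadratic form in $(x,y)$.
The field $V_{H_0}$ is linear. It acts by $A_q$ on $(x,y)$ and by $\tr A_q$ on $z$.

In particular, the third eigenvalue at $q$ is $\tr A_q$.
If $q$ is a saddle, the eigenvalues of $A_q$ are therefore real and of opposite signs, and there is nothing to do.

Let $q$ be a sink. After a change of $(x,y)$ by an element of $\mathrm{SL}(2,\R)$, we have $\langle A_qv,v\rangle<0$ for $v\neq0$.
Then $V_{H_0}\rho<0$ away from $0$.
Let $H_1$ be the Hamiltonian of $-x\partial_x-2y\partial_y-3z\partial_z$. We also have $V_{H_1}\rho<0$ away from $0$.
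Let $\chi:\R\rightarrow[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set
\begin{equation}
H'=H+\chi\big(-\varepsilon\log\rho\big)\,(H_1-H)\;.
\end{equation}
Choose $s_0$ small, and then $\varepsilon$ small.
Uniformly in $s\leqslant s_0$, the function $s^{-2}H'\circ\Delta_s$ is $\mathscr{C}^1$-close on $\{1/2\leqslant\rho\leqslant2\}$ to a convex combination of $H_0$ and $H_1$.
Hence $V_{H'}\rho<0$ on $\{0<\rho\leqslant s_0\}$.
Moreover, $H'=H_1$ near $0$, and $H'=H$ for $\rho\geqslant s_0/2$.

We replace $V$ by $V_{H'}$ near $q$.
The ball $\{\rho\leqslant s_0\}$ is a trapping region whose orbits converge to $q$, so the chain recurrent set is unchanged.
Sources are treated by reversing time.
\end{proof}

\begin{rem}
On $S^3$, neither Giroux's theorem nor this modification is needed.
Equip $\R^4$ with $dx_1\wedge dx_3+dx_2\wedge dx_4$. For $a>b>0$, the matrix $\mathrm{diag}(a,b,-a,-b)$ induces a contact vector field on $S^3=(\R^4\setminus\{0\})/\R_{>0}$.
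It is the gradient of a quadratic form, its zeros are the eight points of the coordinate axes, and it has the properties of Proposition \ref{prop-field}.
\end{rem}

Let $e_1,e_2$ be a frame of $\xi$. For $\theta\in\R$, set $e(\theta)=\cos\theta\,e_1+\sin\theta\,e_2$.
We define a smooth function $r$ on $N\times\R/\pi\Z$ by
\begin{equation}
\big[V,e(\theta)\big]\equiv r(\cdot,\theta)\,e(\theta+\pi/2)\mod e(\theta)\;.
\end{equation}
On $S^1\times N$, set $w=\partial_t+V$.
The chain recurrent set of $w$ consists of the hyperbolic closed orbits $S^1\times\{q\}$, $q\in Z$.
Given a smooth map $\theta:S^1\times N\rightarrow\R/2\pi\Z$, set
\begin{equation}
\D^\theta=\big\langle w,e(\theta)\big\rangle\;.
\end{equation}
By Lemma \ref{lem-model}, $\D^\theta$ is a gradient-like Engel structure provided that
\begin{equation}
\label{eq-engel-condition}
w\theta+r(\cdot,\theta)>0\;.
\end{equation}

\subsection{A complete structure}
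\label{subsec-complete}

Take $\theta=2\pi jt$, where $j$ is an integer with $2\pi j>\max|r|$. Then \eqref{eq-engel-condition} holds.
If a line $\R e(\theta_1)$ is transported by the flow, its angle satisfies $\dot\theta_1=-r(\cdot,\theta_1)$.
So $\theta-\theta_1$ grows at a rate at least $2\pi j-\max|r|$ along every characteristic.
Hence $\D^\theta$ is complete. We denote it by $\D_1$.

\subsection{A non complete structure}
\label{subsec-incomplete}

We now look for a solution of \eqref{eq-engel-condition} which does not depend on $t$.
At the zeros of $V$, we place the line between the two eigendirections, as in the hyperbolic examples of \cite{kv,mi}.
Elsewhere, we make it turn with a Lyapunov function.

\begin{prop}
\label{prop-incomplete}
There is a smooth function $\theta:N\rightarrow\R$ satisfying \eqref{eq-engel-condition}.
No Engel structure close to $\D^\theta$ is complete.
\end{prop}
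\begin{proof}
For $q\in Z$, we have $r(q,\theta)=-\det\big(e(\theta),A_qe(\theta)\big)$.
This is a non zero quadratic form in $e(\theta)$ which vanishes on two distinct lines. So it takes a positive value at some angle $\theta_q$.
Choose $\eta>0$ and open neighborhoods $N_q$ of the points $q\in Z$, with disjoint closures, such that
\begin{equation}
\label{eq-sector}
r(x,\theta)>0\hspace{5mm}\text{for }x\in N_q\;,\;|\theta-\theta_q|\leqslant\eta\;.
\end{equation}
Let $\theta_0:N\rightarrow\R$ be smooth and equal to $\theta_q$ on $N_q$. Set $R=\max|r|+\max|V\theta_0|$.

By Conley's theorem in its smooth form \cite{co,fp}, there is a smooth function $h$ on $N$ such that $Vh>0$ outside the chain recurrent set $Z$.
Let $c_1<\dots<c_n$ be the values of $h$ on $Z$.
Choose $\Lambda$ such that $\Lambda\,Vh>R$ outside $\bigcup_qN_q$, and set $s_0=\eta/2\Lambda$.
Increasing $\Lambda$, we may assume that the intervals $[c_i-2s_0,c_i+2s_0]$ are disjoint.
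By compactness, there is $\Lambda'\geqslant\Lambda$ such that $\Lambda'\,Vh>R$ wherever $\min_i|h-c_i|\geqslant s_0$.

There are a smooth function $\Gamma:\R\rightarrow\R$ and disjoint open intervals $I_i\supseteq[c_i-s_0,c_i+s_0]$ such that
\begin{align}
\label{eq-Gamma}
\begin{split}
&\Gamma'\geqslant\Lambda\hspace{2mm}\text{on }\R\;,\hspace{5mm}
\Gamma'\geqslant\Lambda'\hspace{2mm}\text{outside }\textstyle\bigcup_iI_i\;,\\
&\Gamma(c_i)\in\pi\Z\;,\hspace{5mm}
\big|\Gamma-\Gamma(c_i)\big|\leqslant\eta\hspace{2mm}\text{on }I_i\;.
\end{split}
\end{align}
Indeed, take $\Gamma'=\Lambda$ on $[c_i-s_0,c_i+s_0]$, and let $\Gamma'$ rise to $\Lambda'$ on very short adjacent intervals.
Then increase $\Gamma'$ between the $I_i$ to get the congruences.

Set $\theta=\theta_0+\Gamma\circ h$. We have
\begin{equation}
\label{eq-three-terms}
w\theta+r(\cdot,\theta)=\Gamma'(h)\,Vh+V\theta_0+r(\cdot,\theta)\;.
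\end{equation}
If $x\notin\bigcup_qN_q$, or if $h(x)\notin\bigcup_iI_i$, the first term of the right-hand side exceeds $R$.
If $x\in N_q$ and $h(x)\in I_i$, the first term is non negative and the second one vanishes.
The third one is then positive by \eqref{eq-sector} and \eqref{eq-Gamma}.
This proves \eqref{eq-engel-condition}.

Along $S^1\times\{q\}$, the development is $\ell(t)=\exp(-tA_q)\,\R e(\theta_q)$.
The return map on $\E/\W$ has two distinct real eigenvalues, and $\ell$ avoids its eigenlines during one period.
Both properties persist for the continuation of this orbit under a small perturbation.
By \eqref{eq-cocycle}, the development then avoids the eigenlines for all times. So it never makes a full turn.
\end{proof}

We denote this structure by $\D_0$.

\subsection{The proofs of Theorems \ref{thm-examples} and \ref{thm-finite}}
\label{subsec-proofs}

\begin{proof}[Proof of Theorem \ref{thm-examples}]
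Let $\mathscr{U}_0$ and $\mathscr{U}_1$ be small open neighborhoods of $\D_0$ and $\D_1$.
By Lemma \ref{lem-gradient} (3), their elements are gradient-like.
By Proposition \ref{prop-incomplete}, no element of $\mathscr{U}_0$ is complete.
By Theorem \ref{thm-turning}, every element of $\mathscr{U}_1$ is complete and has the automorphism $T$, which is of infinite order.
The two density statements follow from Theorem \ref{thm-dichotomy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-finite}]
Let $G$ be a finite group.
Let $N$ be a connected sum of enough copies of $S^1\times S^2$, so that $\pi_1(N)$ maps onto $G$.
Let $N'\rightarrow N$ be the associated regular covering. Then
\begin{equation}
p:S^1\times N'\rightarrow S^1\times N
\end{equation}
is split for $\D_0$, since the closed characteristics are the circles $S^1\times\{q\}$.
Theorem \ref{thm-covering} gives a structure $\D'\in\mathscr{U}_0$, which is not complete, such that every automorphism $F$ of $p^*\D'$ satisfies $p\circ F=p$.
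Conversely, the deck transformations preserve $p^*\D'$. Hence
\begin{equation}
\Aut\big(S^1\times N',p^*\D'\big)\simeq G\;.\qedhere
\end{equation}
\end{proof}

\begin{thebibliography}{GuK98}

\bibitem[Co78]{co}
C.~Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series in Mathematics, vol.~38, Amer. Math. Soc., Providence, 1978.

\bibitem[FP19]{fp}
A.~Fathi and P.~Pageault, \emph{Smoothing Lyapunov functions}, Trans. Amer. Math. Soc. \textbf{371} (2019), 1677--1700.

\bibitem[Ge08]{ge}
H.~Geiges, \emph{An introduction to contact topology}, Cambridge Studies in Advanced Mathematics, vol.~109, Cambridge University Press, 2008.

\bibitem[Gi91]{gi91}
E.~Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. \textbf{66} (1991), 637--677.

\bibitem[Gi02]{gi02}
E.~Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the International Congress of Mathematicians (Beijing, 2002), vol.~II, 405--414.

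\bibitem[GuK98]{gk}
M.~Guysinsky and A.~Katok, \emph{Normal forms and invariant geometric structures for dynamical systems with invariant contracting foliations}, Math. Res. Lett. \textbf{5} (1998), 149--163.

\bibitem[Ko70]{ko}
N.~Kopell, \emph{Commuting diffeomorphisms}, Global Analysis, Proc. Sympos. Pure Math., vol.~14, Amer. Math. Soc., Providence, 1970, 165--184.

\bibitem[KV18]{kv}
D.~Kotschick and T.~Vogel, \emph{Engel structures and weakly hyperbolic flows on four-manifolds}, Comment. Math. Helv. \textbf{93} (2018), 475--491.

\bibitem[Mi18]{mi}
Y.~Mitsumatsu, \emph{Geometry and dynamics of Engel structures}, preprint, 2018.

\bibitem[Mo99]{mo}
R.~Montgomery, \emph{Engel deformations and contact structures}, Northern California Symplectic Geometry Seminar, Amer. Math. Soc. Transl. Ser.~2, vol.~196, 1999, 103--117.

\bibitem[NY25]{ny}
S.~Nariman and M.~Yazdi, \emph{Problem list on foliations and diffeomorphism groups}, arXiv:2503.18274. Section on Engel structures contributed by \'A.~del Pino.

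\bibitem[PY89]{py}
J.~Palis and J.-C. Yoccoz, \emph{Rigidity of centralizers of diffeomorphisms}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 81--98.

\bibitem[Sa19]{sa}
K.~Sackel, \emph{Getting a handle on contact manifolds}, preprint, 2019.

\bibitem[St57]{st}
S.~Sternberg, \emph{Local contractions and a theorem of Poincar\'e}, Amer. J. Math. \textbf{79} (1957), 809--824.

\bibitem[Vo09]{vo}
T.~Vogel, \emph{Existence of Engel structures}, Ann. of Math. (2) \textbf{169} (2009), 79--137.

\bibitem[Ya19]{ya}
K.~Yamazaki, \emph{Automorphisms of Engel manifolds}, preprint, 2019.

\end{thebibliography}

\end{document}
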